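\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ws}[1]{\langle #1\rangle_{\mathrm{ws}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{trdeg}
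\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Zilber--Pink above special points]{Uniform Zilber--Pink above the Special Points of an Arbitrary Shimura Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G18; Secondary: 11G10, 11G50, 14G35}

\begin{abstract}
Let $S$ be a connected Shimura variety of any type and $G$ a complex semiabelian variety. Fu and Zhao showed that a subvariety of $S\times G$ which is finite over $S$ has finitely many exemplary components. For an abelian variety $G$ we prove this for every subvariety, with a bound that depends only on $S$, $G$ and the degree. For general $G$ we prove that the same statement for the powers of $G$ is equivalent to the Zilber--Pink conjecture for those powers. The abelian case follows from this equivalence and the recent proof of the abelian Zilber--Pink conjecture. As an application we obtain a Mordell--Lang theorem for groups generated by varying special points.
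\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Let $S$ be a connected Shimura variety and $G$ a semiabelian variety over $\C$, and let $\pi_S,\pi_G$ be the projections of $S\times G$. Subvarieties are closed and irreducible, and degrees refer to a fixed projective embedding. A special subvariety of $S\times G$ is the product of a special subvariety of $S$ and a torsion coset. We write $\gen W$ for the smallest special subvariety containing $W$, and
\[\delta(W)=\dim\gen W-\dim W\]
for the defect of $W$. As in \cite{HP}, $W$ is \emph{optimal} in a closed set $V\supset W$ if every larger subvariety of $V$ has larger defect. The Zilber--Pink conjecture predicts that $V$ has finitely many optimal subvarieties.

\begin{defn}
A subvariety $W\subset S\times G$ is \emph{distinguished} if the closure of $\pi_S(W)$ is special. A distinguished $W\subset V$ is an \emph{exemplary component} of $V$ if $\delta(W')>\delta(W)$ for every distinguished $W'$ with $W\subsetneq W'\subset V$.
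\end{defn}

If $V$ is finite over $S$, then $\delta(W)=\dim\gen{\pi_G(W)}$ for distinguished $W\subset V$, and this is the definition of \cite{PT22,FZ}. For such $V$, Fu and Zhao \cite[Theorem 1.2]{FZ} proved that the exemplary components are finite in number. Their theorem extends results of Pila and Tsimerman on CM points in elliptic curves \cite{PT22} and on singular moduli \cite{PT17}. Related statements of Mordell--Lang type are found in \cite{BP,Bal,RY}. We remove the hypothesis that $V$ is finite over $S$, and we make the conclusion uniform.

\begin{thm}\label{thm:abelian}
Let $S$ be any connected Shimura variety and $A$ any complex abelian variety. Every subvariety $V\subset S\times A$ has only finitely many exemplary components. Their number is bounded in terms of $S$, $A$ and $\deg V$.
\end{thm}

When $S$ is a point, exemplary means optimal. So any theorem of this kind contains the Zilber--Pink conjecture for the group. Our main result says that nothing more is needed.

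\begin{thm}\label{thm:main}
For a complex semiabelian variety $G$ the following are equivalent.
\begin{itemize}
\item[(a)] The Zilber--Pink conjecture holds for all powers of $G$.
\item[(b)] For every connected Shimura variety $S$ and every $l\ge1$, the number of exemplary components of a subvariety $V\subset S\times G^l$ is finite and bounded in terms of $S$, $G$, $l$ and $\deg V$.
\end{itemize}
\end{thm}

For abelian varieties over $\overline\Q$, statement (a) is the main theorem of the preprint \cite{OAI}. Barroero and Dill \cite{BD} had shown that this case implies the conjecture for all complex abelian varieties. Thus Theorem \ref{thm:abelian} follows from Theorem \ref{thm:main}, and this is our only use of \cite{OAI}.

We do not prove (a) when $G$ has a toric part, so (b) is conditional for those groups. The arithmetic core of the argument is unconditional for every $G$. To state it, fix a prime $p$ and an isomorphism $\C\cong\overline\Q_p$.

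\begin{thm}\label{thm:local}
Let $G$ be any semiabelian variety. Let $S$, $G$ and $V\subset S\times G$ be defined over a finitely generated field $K$, let $k\supset K$ be a finite extension of $\Q_p$, and let $N\ge 1$. Only finitely many special points $s\in S(k)$ lie under an optimal point $(s,g)$ of $V$ with $[K(s,g):K(s)]\le N$.
\end{thm}

The theorem in \cite{FZ} is stated for all commutative groups, but some restriction on $G$ is necessary. On the curve $\{(j,(1,j))\}\subset Y(1)\times\mathbb G_a^2$, every singular modulus gives an exemplary point, because $(1,j)$ spans a proper algebraic subgroup.

As a first application, one finite list of torsion cosets accounts for the unlikely intersections in all special fibres at once.

\begin{cor}\label{cor:fibres}
Let $G$ be an abelian variety, or a semiabelian variety satisfying \textup{(a)}, and let $V\subset S\times G$ be a subvariety. There is a finite set $\mathcal T$ of torsion cosets of $G$, of size bounded in terms of $S$, $G$ and $\deg V$, such that $\gen W\in\mathcal T$ for every special point $s$ and every optimal subvariety $W$ of the fibre $V_s\subset G$.
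\end{cor}

The second application is a Mordell--Lang theorem in which the group moves. It applies, for instance, to a curve of genus at least $2$ in a modular Jacobian and to all groups generated by $l$ Heegner points.

\begin{cor}\label{cor:ML}
Let $A$ be an abelian variety, let $V\subset S\times A$ be finite over $S$, let $Y\subset A$ be a subvariety containing no coset of positive dimension, and let $l\ge1$. There are an integer $N\ge1$ and a finite set $\Phi\subset\End(A)^l$ with the following property. Suppose that $(s_i,g_i)\in V$ with $s_i$ special for $1\le i\le l$, and that a nonzero multiple of $y\in Y$ lies in $\sum\End(A)g_i$. Then $Ny=\sum\alpha_ig_i$ for some $\alpha\in\Phi$.
\end{cor}

The point counting in \cite{PT22,FZ} needs a bound for the height of $g$ in terms of $s$. No such bound is available when $V\to S$ has fibres of positive dimension. We use instead the $p$-adic logarithm, as in the method of Skolem and Chabauty, which puts all algebraic subgroups into one compact family. An auxiliary polynomial, in the tradition of Bombieri and Pila, then shows that the Galois orbit of $s$ cannot lie on the resulting analytic set. The product formula is applied to $s$ alone, and no moduli interpretation of $S$ is used. This gives Theorem \ref{thm:local}. To reduce Theorem \ref{thm:main} to it, we combine a predimension argument of the kind used by Zilber \cite{Zil} with the comparison of Galois and Hecke actions from \cite{EY,KY}. Our bounds are not effective.

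\subsection{Organization of the paper}
Section 2 fixes notation and treats intersections of positive dimension by means of Ax--Schanuel. Section 3 studies Galois orbits of special points and proves Theorem \ref{thm:local}. Section 4 contains the proof of Theorem \ref{thm:main}, and Section 5 those of the corollaries.

\section{Shimura varieties and Ax--Schanuel}

\subsection{Shimura varieties}\label{sec:conv}
In Sections 2 and 3, $S=\Gamma\backslash X$ is the neutral component of a Shimura variety $\Sh_\sK$ whose group $G_S$ is adjoint. The level $\sK$ is neat, and is a product over the primes and over the $\Q$-simple factors of $G_S$. Every special subvariety of a Shimura variety is linked to such an $S$ by a finite correspondence, which preserves special subvarieties and defects.

Put $r=\dim S$, $\mathfrak g=\Lie G_S$ and $E=\bigwedge^r\mathfrak g$. The map $z\mapsto\bigwedge^rF^1_z\mathfrak g_\C$ embeds the compact dual of $X$ in $\mathbb P(E_\C)$. Accordingly $E$ gives a flat bundle $(\mathcal E,\nabla)$ on $S$, with regular singularities and with a line subbundle $\mathcal L$. These are defined over a number field $K_0$; see \cite[Chapter III]{Mil} and \cite[\S4]{BSY}.

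Take a smooth compactification $\overline S$ with simple normal crossings boundary, and Deligne's extension of $\mathcal E$. After enlarging $K_0$, we cover $\overline S$ by finitely many affine \emph{charts} $O$, each with the following data over $K_0$:
\begin{itemize}
\item \'etale coordinates $y_1,\dots,y_r$ such that $O^*=\{y_1\cdots y_r\ne0\}$ lies in $S$;
\item a frame in which $\nabla=d+\sum\omega_i\,dy_i/y_i$, with matrices $\omega_i$ regular on $O$;
\item a vector $\ell$ of regular functions on $O$ that generates $\mathcal L$ on $O^*$.
\end{itemize}

\begin{lem}\label{lem:quadrics}
Let $\sigma\in O^*$ be a smooth point of a special subvariety $Z$. The ideal of $Z$ in $\widehat\cO_{S,\sigma}$ is generated by functions $Q(\ell)$, where $Q$ is a horizontal formal section of $\Sym^2\mathcal E^\vee$.
\end{lem}
\begin{proof}
The germ of $Z$ lifts to an open part of a closed orbit in $\mathbb P(E_\C)$ of a semisimple group. This is the orbit of a highest weight line, so by Kostant's theorem it is cut out as a scheme by quadrics \cite[\S3.5]{BrK}.
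\end{proof}

\subsection{Intersections of positive dimension}
Let $q\colon X\times\Lie G\to S\times G$ be the uniformization. A weakly special subvariety of $S\times G$ is the product of a weakly special subvariety of $S$ and a coset. Let $\ws W$ be the smallest one containing $W$. If $W$ passes through $(s,g)$ with $s$ special, then $\ws W=M\times(g+B)$ with $M$ special, and so
\begin{equation}\label{eq:defect}
\delta(W)=\dim\ws W-\dim W+\dim\gen{g\bmod B}.
\end{equation}

The following is \cite[Theorem 2.5]{FZ}, applied inside $\ws W$. It is also a case of \cite{GK}.

\begin{thm}[Ax--Schanuel]\label{thm:AS}
Let $U$ be an irreducible analytic germ in $X\times\Lie G$, and $W$ the Zariski closure of $q(U)$. Then
\[\dim\ws W-\dim W\le\dim U^{\mathrm{Zar}}-\dim U.\]
\end{thm}

For a subvariety $V\subset S\times G$, let $\cB(V)$ be the set of $(s,g)\in V$, with $s$ special, that lie on a subvariety $W\subset V$ with $\delta(W)<\delta(V)$. A \emph{proper quotient} is a map $\rho\colon S\times G\to S'\times G/B$ with fibres of positive dimension, where $S'$ is obtained by dropping some $\Q$-simple factors of $G_S$, and $B$ is a connected subgroup. The next proof adapts the definability argument of \cite{HP,DR,Gao}.

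\begin{lem}\label{lem:descent}
Suppose $\gen V=S\times G$. There are a dense open $V^\circ\subset V$ and finitely many proper quotients with the following property. Let $(s,g)\in V^\circ$, with $s$ special, lie on some $W\subset V$ with $\dim W>0$ and $\delta(W)<\delta(V)$. Then $\rho(s,g)\in\cB(\overline{\rho(V)})$ for one of these quotients $\rho$.
\end{lem}
\begin{proof}
A \emph{flat} is a product $X'\times(w+\mathfrak b)$, where $X'\subset X$ is a complete connected totally geodesic complex submanifold and $\mathfrak b\subset\Lie G$ is a complex subspace. Its \emph{direction} is the pair formed by the Lie algebra of the transvection group of $X'$ and by $\mathfrak b$. Flats are open in their Zariski closures, they form a semialgebraic family, and a nonempty intersection of flats is a flat.

Weakly special subvarieties lift to flats $\mathbf N(\R)^+z\times(w+\Lie B)$, where $\mathbf N$ is a semisimple $\Q$-subgroup without compact $\Q$-factors that is normalized by $z$. Call these flats \emph{rational}. They have countably many directions, and the direction determines $(\mathbf N,B)$.

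For $u\in q^{-1}(V)$ and a flat $L\ni u$, put $e(u,L)=\dim_u(L\cap q^{-1}(V))$. Choose a component of this germ of dimension $e(u,L)$. Let $W_L$ be the Zariski closure of its image, and let $L^\sharp$ be a rational flat over $\ws{W_L}$ that contains the component. Theorem \ref{thm:AS} gives
\begin{equation}\label{eq:AS}
\dim L^\sharp-\dim W_L\le\dim(L\cap L^\sharp)-e(u,L).
\end{equation}
We may choose $L^\sharp$ to contain a branch of $q^{-1}(W_L)$ at $u$, so that $e(u,L^\sharp)\ge\dim W_L$. Call $(u,L)$ \emph{extremal} if
\begin{itemize}
\item[(i)] $\dim L'-e(u,L')>\dim L-e(u,L)$ for all flats $L'\supsetneq L$;
\item[(ii)] $e(u,L')<e(u,L)$ for all flats $L'\subsetneq L$ through $u$.
\end{itemize}
For an extremal pair, (ii) gives $L\subset L^\sharp$, and then (i) and \eqref{eq:AS} give $L=L^\sharp$. The map $q$ is definable in $\R_{\mathrm{an},\exp}$ on an open set that maps onto $S\times G$; see \cite{KUY} for the factor $S$. The directions of extremal pairs with $u$ in that set form a definable countable set, hence a finite one.

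Now take $(s,g)$ as in the statement, with a lift $u$ in that set. Among the $W\subset V$ through $(s,g)$ with $\delta(W)<\delta(V)$, choose one of largest dimension, and subject to this with $\dim\ws W$ least. Let $L$ be a rational flat over $\ws W$ containing a branch of $W$ at $u$, with groups $(\mathbf N,B)$. We claim that $(u,L)$ is extremal.

Suppose $u\in L'\subset L$ and $e(u,L')\ge\dim W$. Then $W_{L'}\subset\ws W$, so $\delta(W_{L'})\le\delta(W)$. By the choice of $W$ we get $\dim W_{L'}=e(u,L')=\dim W$, and then $L'=L$ by \eqref{eq:AS}. This proves (ii), and also that $e(u,L)=\dim W$.

Suppose that $L'\supsetneq L$ violates (i). Let $B'$ be the subgroup of $G$ attached to $L'^\sharp$, and put $c=\dim B/(B\cap B')$. Then $L'\cap L'^\sharp$ has codimension at least $c$ in $L'$, while $\dim\gen{g\bmod B'}\le\dim\gen{g\bmod B}+c$. By \eqref{eq:defect} and \eqref{eq:AS},
\[\delta(W_{L'})\le\dim L'-e(u,L')+\dim\gen{g\bmod B}\le\delta(W).\]
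As $\dim W_{L'}\ge e(u,L')>\dim W$, this contradicts the choice of $W$.

So $(\mathbf N,B)$ lies in a finite set. If $\mathbf N$ is not normal in $G_S$, the points $z$ that normalize it map to a finite union of proper special subvarieties, whose preimage we remove from $V^\circ$. Otherwise $\ws W$ is a fibre of a proper quotient $\rho$. Put $V'=\overline{\rho(V)}$, and shrink $V^\circ$ so that its fibres under $\rho$ have dimension $\dim V-\dim V'$. Then
\[\dim\gen{\rho(s,g)}=\delta(W)+\dim W-\dim L<\delta(V)+\dim V-\dim V'-\dim L=\delta(V').\qedhere\]
\end{proof}

\section{Galois orbits of special points}

We use the following known estimates. Heights are logarithmic.

\begin{prop}\label{prop:inputs}
Let $s\in S$ be special and put $d=[K_0(s):K_0]$. Then $h(s)\ll_\varepsilon d^\varepsilon$ for every $\varepsilon>0$. Moreover, $s$ has a lift to $X\subset\mathbb P(E_\C)$ of bounded degree and of height $O(\log 2d)$.
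\end{prop}
\begin{proof}
Let $\Delta$ be the discriminant of $s$. Then $h(s)\ll_\varepsilon\Delta^\varepsilon$ by \cite[Theorem 1.2]{PST}, and hence $d\gg\Delta^c$ for some $c>0$ by \cite[Theorem 1]{BSY}. The lift to a fundamental set has height $O(\log2\Delta)$ by \cite{DO}; see \cite[\S2]{BSY}.
\end{proof}

\subsection{The envelope of an orbit}
Fix a non-principal ultrafilter on $\N$. From now on objects may depend on an index $n$, usually suppressed, unless they are called \emph{fixed}. Assertions are meant for almost all $n$, limits are taken along the ultrafilter, and implied constants are fixed. An object with finitely many possible values may thus be regarded as fixed.

A sequence of points on a variety is \emph{generic} if it avoids each fixed proper closed subset. Every Zariski dense subset of a variety of positive dimension contains a sequence that is generic for a suitable ultrafilter.

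In this section $r>0$ and $s$ is a generic sequence of special points of $S$. By Proposition \ref{prop:inputs} and Northcott's theorem, $d=[K_0(s):K_0]\to\infty$. We use three terms.
\begin{itemize}
\item A nonnegative number is \emph{negligible} if it is at most $d^\varepsilon$ for each fixed $\varepsilon>0$. We write $*$ for an unspecified negligible number. For example, $h(s)$ is negligible.
\item A set $\Sigma$ of $K_0$-conjugates of $s$ is \emph{large} if $d/|\Sigma|$ is negligible. To \emph{shrink} $\Sigma$ is to replace it by a large subset. If $\Sigma$ is divided into a negligible number of parts, one of them is large.
\item A function on $O^*$ is \emph{tame} if it is a polynomial over $K_0$, of negligible degree and affine height, in fixed generators of the coordinate ring.
\end{itemize}
Let $|\cdot|$ be either the usual or the $p$-adic absolute value on $\C\cong\overline\Q_p$. If $f$ is defined over $K_0$ and $f(s)\neq0$, the product formula gives
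\begin{equation}\label{eq:liouville}
\sum_{\sigma}\bigl|\log|f(\sigma)|\bigr|\ll d\cdot h(f(s)),
\end{equation}
where $\sigma$ runs over the conjugates of $s$. If $f$ is also tame, it follows that $e^{-*}\le|f|\le e^*$ on half of any given large set.

Let $Z\subset S$ be a $K_0$-irreducible closed set of negligible degree that contains $s$ and has the least possible dimension $m$. We call it the \emph{envelope} of $s$. Since $d$ is not negligible, $m\ge1$. In any chart, number the coordinates so that $y_1,\dots,y_m$ are algebraically independent on $Z$.

\begin{lem}\label{lem:envelope}
\textup{(a)} A function on $O^*$, defined over $K_0$ and of negligible degree, that vanishes at $s$ vanishes on $Z$.

\textup{(b)} Near each conjugate of $s$, the set $Z$ is smooth and is defined by tame polynomials $R_j(y_1,\dots,y_m,y_j)$, for $m<j\le r$, such that $J=\prod_j\partial R_j/\partial y_j$ is nonzero at $s$.
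\end{lem}
\begin{proof}
Part (a) follows from B\'ezout's theorem and the minimality of $m$. For (b), let $R_j$ be the irreducible relation on $Z$, scaled to have a coefficient $1$. Its degree is negligible. By (a), it is up to a scalar the only polynomial in these variables, of degree at most $\deg R_j$, that vanishes at all conjugates of $s$. A negligible number of these linear conditions suffices, so Cramer's rule shows that its height is negligible. Finally $J(s)\ne0$ by (a).
\end{proof}

Let $k$ be $\C$ or a fixed finite extension of $\Q_p$ containing $K_0$, and let $\Sigma\subset S(k)$ be large. We localize as in \cite[\S4]{BSY}. Since $\overline S(k)$ is compact, after shrinking $\Sigma$ there are a fixed chart $O$ and a fixed closed polydisc $P\subset O$, in the coordinates $y$, such that $\Sigma$ lies in a fixed smaller concentric polydisc.

By \eqref{eq:liouville} we may assume that $|y_i|\ge e^{-*}$ on $\Sigma$. Fix a small $\varepsilon\in k^\times$. By the pigeonhole principle we may shrink $\Sigma$ so that, for some $a\in\Sigma$, it lies in the part $|w|\le1/4$ of the \emph{box}
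\[\mathbb B=\{y_i=y_i(a)(1+\varepsilon w_i):|w_i|\le1\}\subset P\cap O^*.\]
Tame functions are bounded by $e^*$ on $\mathbb B$.

\subsection{Thin sets}
Let $\mathcal H$ be the set of $k$-analytic functions bounded by $1$ on an open unit polydisc of fixed dimension. In the $p$-adic case $\mathcal H=\cO[[x]]$, where $\cO$ is the ring of integers of $k$.

\begin{defn}
A set $Y$ of $k$-points of the polydisc is \emph{$j$-thin} if there is a negligible $D$ with the following property. For every negligible $N\ge1$, the set $\mathcal H$ splits into at most $\exp(DN^{j+1})$ classes, such that two functions in one class differ by at most $e^{-N}$ on $Y$.
\end{defn}

\begin{lem}\label{lem:siegel}
Let $Y$ be $j$-thin and let $U\ge2$ be negligible. There is a negligible integer $L\ge1$ with the following property. Put $\mu=\binom{L+j+1}{j+1}$, and let $\phi_1,\dots,\phi_\mu$ be analytic and bounded by $e^{LU}$ on the polydisc. Then there are integers $c_i\in[-e^{LU},e^{LU}]$, not all zero, such that $|\sum c_i\phi_i|\le e^{-LU^3}$ on $Y$.
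\end{lem}
\begin{proof}
There are at least $e^{\mu LU}$ integer vectors with $0\le c_i\le e^{LU}$, and the corresponding sums are bounded by $\mu e^{2LU}$. Rescale them into $\mathcal H$ and use thinness with $N=O(LU^3)$. The number of classes is $\exp O(DL^{j+1}U^{3j+3})$. If $L$ is a large fixed multiple of $\lceil DU^{3j+3}\rceil$, two sums lie in one class. Take their difference.
\end{proof}

\begin{lem}\label{lem:nosmall}
Let $\Sigma$ be large, and let $L\ge1$ and $U\ge h(s)+d/|\Sigma|+\log d$ be negligible. No nonzero $R\in\Z[y_1,\dots,y_m]$ of degree at most $L$, with coefficients in $[-e^{LU},e^{LU}]$, satisfies $|R|\le e^{-LU^3/2}$ on $\Sigma$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:envelope}(a), $R(s)\ne0$, and its height is $O(LU)$. So \eqref{eq:liouville} would give $LU^2\ll LU$, whereas $U\to\infty$.
\end{proof}

\subsection{The envelope is special}
The next statement is a form of Andr\'e--Oort for varieties of slowly growing degree. Compare the polynomial estimates of \cite{Bin}.

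\begin{prop}\label{prop:special}
The geometric components of $Z$ are special.
\end{prop}
\begin{proof}
The components are Galois conjugate and contain special points. If the assertion fails, none of them is weakly special. By Theorem \ref{thm:AS}, every branch of $Z$ lifted to $X$ then has Zariski closure of dimension at least $m+1$.

Take $k=\C$, a box $\mathbb B$ and a large $\Sigma$ as above. The set $Y=Z\cap\{|w|\le1/2\}$ is $m$-thin. Indeed, on $Y$ every $\phi\in\mathcal H$ is within $e^{-N}/4$ of a Taylor polynomial of degree $O(N)$. By the usual bound for the Hilbert function, such polynomials restrict on $Z$ to a space of dimension at most $*N^m$. The ball of radius $2$ in that space, for the supremum over $Y$, is covered by $\exp(*N^{m+1})$ balls of radius $e^{-N}/4$.

\emph{Step 1: periods.} Join a fixed point of $P\cap O^*$ to the centre of $\mathbb B$ by a path that stays away from the boundary of $P$ and has negligible length for $\sum|dy_i/y_i|$. Continue a fixed lift to $X$ along this path. We obtain a lift of $\mathbb B$ and a matrix $\Pi$ that trivializes $\nabla$ on $\mathbb B$, such that the lift is $[\psi]$ with $\psi=\Pi\ell\colon\mathbb B\to E_\C$. Gr\"onwall's inequality bounds $\Pi^{\pm1}$ by $e^*$. Every point of the path is the centre of a box, so by the Schwarz lemma $[\psi(\sigma)]$ is at negligible distance from a fixed point of $X$, for $\sigma\in\Sigma$.

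Write $[\psi(\sigma)]=\gamma z$, with $\gamma\in\Gamma$ and $z$ as in Proposition \ref{prop:inputs}. The Hodge norms on $\mathfrak g_\R$ at $\gamma z$ and at $z$ both agree with a fixed norm up to a factor $e^*$. For $z$ this holds because its Weil operator has bounded degree and negligible height. So the integer matrix $\gamma$ has entries at most $e^*$. Hence $[\psi(\sigma)]$ has bounded degree and negligible height. After shrinking, we also have $\|\psi(\sigma)\|\ge e^{-*}$.

\emph{Step 2: the periods span a small space.} Choose a negligible $U\ge\log d$ exceeding all these bounds, and take $L$ and $\mu=\binom{L+m+1}{m+1}$ from Lemma \ref{lem:siegel}. Let $\Psi$ be the vector of monomials of degree $L$ in $\psi$. Any $\mu$ of its entries have a nontrivial integer combination $Q(\psi)$, with coefficients at most $e^{LU}$, that is at most $e^{-LU^3}$ on $Y$.

Divide $Q(\psi(\sigma))$ by the $L$th power of the largest entry of $\psi(\sigma)$. The result is algebraic, of bounded degree and of height $O(LU)$, so Liouville's inequality forces it to vanish. Therefore the span $T$ of the vectors $\Psi(\sigma)$, $\sigma\in\Sigma$, has dimension less than $\mu$.

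\emph{Step 3: a function that vanishes on $\Sigma$ but is not small on $Z$.} The vector fields $\xi_i=J\,\partial/\partial y_i$ on $Z$, for $i\le m$, have tame coefficients. For a word $I$ of length less than $\mu$, we have $\xi_I\Psi=\Sym^L(\Pi)v_I$, where the covariant derivative $v_I=\nabla_{\xi_I}(\ell^L)$ has tame entries.

Over the function field of $Z$, the rank of $\{v_I:|I|\le i\}$ increases strictly with $i$ until it becomes stationary. Its final value is at least $\mu$. This follows from Taylor's formula, because a projective variety of dimension at least $m+1$ has Hilbert function at least $\mu$ in degree $L$. So some $\mu\times\mu$ minor of the $v_I$ with $|I|<\mu$ is nonzero on $Z$. It is tame, and it is nonzero at $s$ by Lemma \ref{lem:envelope}(a). After shrinking, it is at least $e^{-*}$ in absolute value on $\Sigma$.

At each $\sigma\in\Sigma$ we thus have $\mu$ vectors $\xi_I\Psi(\sigma)$, of norm at most $e^*$, whose exterior product has norm at least $e^{-*}$. One of them is at distance at least $e^{-*}$ from $T$. Choose an orthonormal basis of the linear forms vanishing on $T$; it has negligible size. Shrinking $\Sigma$, we find one such form whose composite $f$ with $\Psi$ satisfies
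\[|f|\le e^*\text{ on }\mathbb B,\qquad f(\sigma)=0,\qquad\max_{|I|<\mu}|\xi_If(\sigma)|\ge e^{-*}\qquad(\sigma\in\Sigma).\]

\emph{Step 4: the contradiction.} We may assume that $|J|\ge e^{-*}$ on $\Sigma$. By the implicit function theorem, each $\sigma\in\Sigma$ is the centre of a closed polydisc $\mathbb D_\sigma\subset Y$ of radius $e^{-*}$ in the coordinates $y_1,\dots,y_m$. By Cauchy's estimates, $|f|\ge e^{-*}$ somewhere on the polydisc of half the radius. Let $\mathsf m_\sigma(\phi)$ be the mean of $\log|\phi|$ over the distinguished boundary of $\mathbb D_\sigma$. Poisson's inequality gives $\mathsf m_\sigma(f)\ge-*$.

Choose a new negligible $U$ exceeding all these bounds and the bound in Lemma \ref{lem:nosmall}. Apply Lemma \ref{lem:siegel}, with the corresponding new $L$, to the monomials of degree at most $L$ in $y_1,\dots,y_m,f$. Write the resulting combination as $f^i\phi$, where $\phi=R(y_1,\dots,y_m)+f\phi_1$ and $R\ne0$. For $\sigma\in\Sigma$, subharmonicity gives
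\[\log|R(\sigma)|=\log|\phi(\sigma)|\le\mathsf m_\sigma(f^i\phi)-i\,\mathsf m_\sigma(f)\le-LU^3+LU.\]
This contradicts Lemma \ref{lem:nosmall}.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic analytic families}
Let $k$ be $p$-adic, with uniformizer $\varpi$. If $G$ has a toric part, the conjugates of $g$ may have valuations over which we have no control. The next lemma allows for this. Its proof elaborates the Weierstrass preparation with parameters of Denef and van den Dries \cite{DvdD}; see \cite{BK} for related estimates in compact families.

Suppose we are given a large set $\Sigma$ and arbitrary vectors $\nu_\sigma\in\Z^b$ for $\sigma\in\Sigma$, with $b$ fixed. A \emph{monomial} of degree $\lambda$ is a function $\sigma\mapsto\kappa p^{\lambda\cdot\nu_\sigma}$. Here $\lambda\in\Z^b$ is fixed, while $\kappa\in k$ may depend on $n$.

\begin{lem}\label{lem:thin}
Let $F_1,\dots,F_t\in\cO[[C,x]]$ be fixed series in two tuples of variables, and let $c$ be a tuple of monomials with values in $\varpi\cO$. For $\sigma\in\Sigma$, let $x_\sigma$ be a common zero of the $F_l(c(\sigma),x)$, with coordinates in $\varpi\cO$, at which their zero set has dimension at most $j$. Then, after shrinking $\Sigma$, the set of the $x_\sigma$ is $j$-thin.
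\end{lem}
\begin{proof}
If $\lambda\cdot\nu_\sigma$ is constant on a large subset for some fixed $\lambda\ne0$, we pass to that subset and lower $b$. So assume that this never happens. Then an $\cO$-valued monomial of nonzero degree is, after shrinking, divisible by $\varpi^N$ for every negligible $N$. Indeed, if its median valuation were negligible, its valuation would be constant on a large set.

\emph{Step 1: normalization.} Let $F\in\cO[[C,x_1,\dots,x_i]]$ be fixed. We claim that, after shrinking $\Sigma$ and adding monomials to $c$, one of the following holds:
\begin{itemize}
\item[(A)] $F(c(\sigma),x)$ is the zero series for all $\sigma$;
\item[(B)] $F(c(\sigma),x)=c_0(\sigma)F'(c(\sigma),x)$, where $c_0$ is a nonzero monomial and $F'\in\cO[[C,x_1,\dots,x_i]]$ is fixed and nonzero modulo $(\varpi,C)$.
\end{itemize}
Give each variable in $C$ the degree of the corresponding monomial. Write $F=\sum F_{\lambda\beta}(C)x^\beta$, with $F_{\lambda\beta}$ homogeneous of degree $\lambda$. Finitely many terms, indexed by a set $\mathcal J$, generate the ideal of all the terms. Each remaining term is a combination of these, with coefficients that are homogeneous of nonzero bidegree. Summing, we get
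\[F=\sum_{(\lambda,\beta)\in\mathcal J}F_{\lambda\beta}(C)\,x^\beta u_{\lambda\beta},\qquad u_{\lambda\beta}\in1+(C,x).\]
Each $F_{\lambda\beta}(c)$ is a monomial of degree $\lambda$. If all of them vanish, (A) holds.

Otherwise shrink $\Sigma$ so that one of them, $c_0$, always has the largest absolute value, and divide by it. The quotients of nonzero degree take values in $\varpi\cO$, after shrinking. A quotient of degree zero is the sum of a fixed $\zeta_\beta\in\cO$ and a monomial of degree zero with values in $\varpi\cO$. Introduce new variables for all these monomials. The resulting $F'$ is congruent modulo $(\varpi,C)$ to $\sum\zeta_\beta x^\beta u_\beta(x)$, with $u_\beta(0)=1$. Some $\zeta_\beta$ is a unit, and a minimal such $\beta$ shows that (B) holds.

\emph{Step 2: Noether normalization.} We allow ourselves to shrink $\Sigma$, to add monomials to $c$, and to make a fixed invertible change of the variables $x$. Let $i$ be least such that some fixed ideal $I\subset\cO[[C,x]]$ vanishes at all points $(c(\sigma),x_\sigma)$ and has quotient finite over $R=\cO[[C,x_1,\dots,x_i]]$. We may assume that $I$ contains the $F_l$. We show that $i\le j$.

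By Noetherianity, shrink $\Sigma$ so that the ideal $\mathfrak p\subset R$ of fixed series vanishing at all these points cannot be enlarged by further shrinking. It is prime, since if a product vanishes on $\Sigma$ then a factor vanishes on half of $\Sigma$.

Apply Step 1 to a generator of $\mathfrak p$. In case (B), the series $F'$ vanishes at our points, so it is not a unit and $i\ge1$. After a change of $x_1,\dots,x_i$ it is regular in $x_i$, and Weierstrass division contradicts the minimality of $i$. So (A) holds for each of a finite set of generators. That is, $\mathfrak p$ is killed by the substitution $C=c(\sigma)$.

The finite $R/\mathfrak p$-module $\cO[[C,x]]/(I,\mathfrak p)$ becomes free on inverting some $h\notin\mathfrak p$. Choose $\sigma$ with $h(c(\sigma),x_\sigma)\ne0$, and substitute $C=c(\sigma)$. The zero set of $I$ is then finite and flat at $x_\sigma$ over the polydisc of dimension $i$. So it has dimension $i$ there, and $i\le j$.

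\emph{Step 3: counting.} Let $e_1,\dots,e_f$ generate $\cO[[C,x]]/I$ over $R$. Write any $\phi\in\cO[[x]]$ as $\sum r_le_l$ modulo $I$, with $r_l\in R$. After a last shrinking, $c(\sigma)$ is independent of $\sigma$ modulo $\varpi^N$ for every negligible $N$. Hence, modulo $\varpi^N$, the function $\sigma\mapsto\phi(x_\sigma)$ lies in the $\cO$-span of the $O(N^i)$ functions
\[\sigma\mapsto x_\sigma^\beta\, e_l(c(\sigma),x_\sigma),\qquad\beta\in\Z_{\ge0}^i,\ |\beta|<N.\]
This span has $\exp O(N^{i+1})$ elements modulo $\varpi^N$.
\end{proof}

\subsection{Special points over a fixed local field}

\begin{prop}\label{prop:local}
Let $G$ be any fixed semiabelian variety, and $V\subset S\times G$ a fixed subvariety, both defined over a finitely generated field $K\supset K_0$. Suppose that $(s,g)\in V$, that $[K(s_n,g_n):K(s_n)]$ is bounded, and that $s\in S(k)$ for a fixed finite extension $k$ of $\Q_p$. Then $(s,g)$ lies on a subvariety $W\subset V$ with $\dim W>0$ and $\delta(W)\le\dim\gen g$.
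\end{prop}
\begin{proof}
Write $G$ as an extension of an abelian variety $A$ by a torus. Enlarge $K$ so that the torus is $\mathbb G_m^b$ and $\End(A)$ is defined over $K$. A connected subgroup of $G$ is determined by its toric part and its image in $A$, so it is defined over $K$. Write $\gen g=g+H$.

The point $s$ is defined over an abelian extension of a number field $K_1\supset K_0$ of bounded degree. Its conjugates over $KK_1$ form a large set $\Sigma$. Extend each $\sigma\in\Sigma$ to a conjugate $(\sigma,g_\sigma)$ of $(s,g)$ over $K$. As $\Q_p$ has finitely many extensions of each degree, we may enlarge $k$ so that it contains $KK_1$ and all these points are $k$-rational.

Suppose that the conclusion fails. Then
\begin{equation}\label{eq:dim}
\dim_{(\sigma,g_\sigma)}V\cap\bigl(Z\times(g_\sigma+H)\bigr)\le m-1.
\end{equation}
Indeed, it suffices to check this at $(s,g)$. There, by Proposition \ref{prop:special}, a component of dimension at least $m\ge1$ has defect at most $\dim H$. We now write the germs in \eqref{eq:dim} in the form required by Lemma \ref{lem:thin}. Place $\Sigma$ in a box $\mathbb B$. The coordinates of its centre in the polydisc $P$, rescaled to the unit polydisc, are monomials of degree zero.

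\emph{The subgroup.} Put $\Lambda=(p^\Z)^b\subset G(k)$. The group $G(k)/\Lambda$ is compact, so the logarithm extends uniquely to a homomorphism $G(k)\to\Lie G$ that kills $\Lambda$. Since $H(k)/(\Lambda\cap H)$ is also compact, $\log g_\sigma\in\Lie H$. By compactness we may shrink $\Sigma$ so that, in multiplicative notation,
\[g_\sigma=p^{\nu_\sigma}g_0\exp(v_\sigma),\qquad\nu_\sigma\in\Z^b,\quad v_\sigma\in(\varpi\cO)^{\dim G}.\]
Here $g_0$ is fixed, and the fixed coordinates $v$ on $\Lie G$ are scaled so that $g_0\exp(v)$ is an analytic chart on $|v|\le1$. We may assume that this chart lies above an affine open $A'\subset A$ over which $G\cong A'\times\mathbb G_m^b$. All the $v_\sigma$ lie in one translate of $\Lie H$. This gives linear equations whose coefficients are monomials of degree zero.

\emph{The variety $V$.} The closure of $V$ in $O\times A'\times\mathbb G_m^b$ is defined by fixed Laurent polynomials $\sum f_\lambda t^\lambda$, with $f_\lambda$ regular on $O\times A'$. At $p^{\nu_\sigma}g_0\exp(v)$ these become $\sum p^{\lambda\cdot\nu_\sigma}f_\lambda\,t(v)^\lambda$. Shrink $\Sigma$ so that in each equation one of the factors $p^{\lambda\cdot\nu_\sigma}$ is always the largest, and divide by it. After multiplication by a fixed power of $p$, the equations have the required form in the variables $x=(w,v)$.

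\emph{The envelope.} On $\mathbb B$ the connection is $d+\sum\varepsilon\omega_i\,dw_i/(1+\varepsilon w_i)$. For small $\varepsilon$ it is trivialized by a matrix $\Pi$, equal to $1$ at $w=0$, which is a fixed convergent power series in $w$ and in the centre of $\mathbb B$. Put $\psi=\Pi\ell$. Lemma \ref{lem:quadrics} is purely algebraic, so the germ of $Z$ at $\sigma$ is cut out by the $Q(\psi)$, where $Q$ runs over the quadratic forms such that $Q(\psi)$ vanishes on that germ. This space of forms depends only on the irreducible component of the affinoid $(Z\cap\mathbb B)_{\C_p}$ through $\sigma$.

The number of these components is negligible. Indeed, a general linear projection of $Z\cap\mathbb B$ to the closed polydisc of dimension $m$ is finite. Every component surjects onto that polydisc, and by B\'ezout's theorem a general fibre has a negligible number of points. After shrinking, the forms $Q$ are therefore independent of $\sigma$. We take their suitably scaled coefficients as monomials of degree zero.

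By \eqref{eq:dim} and Lemma \ref{lem:thin}, we may assume that the points $(w(\sigma),v_\sigma)$ form an $(m-1)$-thin set. Apply Lemma \ref{lem:siegel}, with a sufficiently large negligible $U$, to the monomials of degree at most $L$ in $y_1,\dots,y_m$. The resulting polynomial contradicts Lemma \ref{lem:nosmall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose there are infinitely many such $s$. Replace $V$ by a component of the closure of the points $(s,g)$ that has infinite image in $S$. The points on it remain optimal. By the Andr\'e--Oort conjecture \cite[Theorem 1.1]{PST}, the closure of $\pi_S(V)$ is special. After a finite correspondence we may assume that it is $S$, of the form fixed in \S\ref{sec:conv}. A generic sequence of these points now contradicts Proposition \ref{prop:local}.
\end{proof}

\section{Exemplary components}

In Theorem \ref{thm:main}, (b) implies (a) on taking $S$ to be a point. In this section $G$ satisfies (a). This property passes to powers and connected subgroups of $G$, and, by taking preimages, to quotients by connected subgroups. In particular it suffices to prove (b) for $l=1$.

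Let $\Omega\supset\C$ be the ultrapower of $\C$. A sequence of complex points is an $\Omega$-point, and a sequence of automorphisms of $\C$ is an automorphism of $\Omega$. Recall that an ultraproduct of sets is uncountable unless their sizes are bounded for almost all $n$.

\subsection{Non-density}

\begin{prop}\label{prop:nondense}
For every connected Shimura variety $S$ and every subvariety $V\subset S\times G$, the set $\cB(V)$ is not Zariski dense in $V$.
\end{prop}
\begin{proof}
Take a counterexample with $\dim S+\dim G$ least. Then $\gen V=S\times G$, and we may take $S$ as in \S\ref{sec:conv}. By (a), $\dim S>0$. By Andr\'e--Oort, $V$ dominates $S$. Choose a generic sequence $(s,g)$ in $\cB(V)$. By Lemma \ref{lem:descent} and minimality, $(s,g)$ lies on no $W\subset V$ with $\dim W>0$ and $\delta(W)<\delta(V)$. It follows that $\dim\gen g<\delta(V)$.

Let $K\supset K_0$ be a finitely generated field of definition for $G$ and $V$. We obtain a contradiction by verifying the two remaining hypotheses of Proposition \ref{prop:local}. Let $F$ be the algebraic closure in $\Omega$ of the field $K(s)$.

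\emph{Step 1: the conjugates of $g$.} For an $\Omega$-point $a$ of a semiabelian variety over $\overline K$, let $\lambda(a)$ be the dimension of the smallest fixed algebraic subgroup containing it. All such subgroups are defined over $\overline K$. Put $\lambda^*(a)=\lim\dim\gen{a_n}$ and
\[\partial(a)=\td(F(a)/F)-\lambda(a)+\lambda^*(a).\]
Call a sequence $\tau$ in $\Aut(\C/K)$ \emph{admissible} if $\tau s\in S(F)$. This forces $\tau F=F$. We have three inequalities.
\begin{itemize}
\item For $a\in G^l(\Omega)$, we have $\partial(a)\ge-\dim S$. Indeed, (a) applied to the locus of $a$ over $\C$ gives $\td(\C(a)/\C)\ge\lambda(a)-\lambda^*(a)$.
\item For $a\in(G/B)(\Omega)$ with $B\ne0$ connected, we have $\partial(a)\ge0$. This is minimality, applied to the locus of $(s,a)$ over $\C$.
\item For admissible $\tau$, we have $\lambda(\tau g)=\dim G$ and $\partial(\tau g)=\partial(g)=\lambda^*(g)-\delta(V)<0$.
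\end{itemize}
Choose $l$ and $a\in G^l(\Omega)$ with $\partial(a)$ least, and let $b=\tau g$ with $\tau$ admissible. Let $C$ be the smallest fixed algebraic subgroup containing $(a,b)$, let $B$ be the identity component of $C\cap(0\times G)$, and put $\bar b=b\bmod B$. Then $\bar b$ is algebraic over $\overline K(a)$, and
\begin{align*}
\td(F(a,b)/F(a))&\le\td(F(b)/F(\bar b)),\\
\lambda(a,b)-\lambda(a)&=\dim B=\lambda(b)-\lambda(\bar b),\\
\lambda^*(a,b)-\lambda^*(a)&\le\lambda^*(b)-\lambda^*(\bar b).
\end{align*}
For the last line, note that each component of a fibre of $\gen{(a_n,b_n)}\to\gen{a_n}$ lies in the intersection of $\gen{b_n}$ with a coset of $B$. Therefore
\[0\le\partial(a,b)-\partial(a)\le\partial(b)-\partial(\bar b),\]
which forces $B=0$. So $b$ lies in the fibre over $a$ of a finite homomorphism defined over $\overline K$. Let $M\subset\Omega$ be the maximal abelian extension of $\overline K(s,a)$. We have shown that
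\begin{equation}\label{eq:M}
\tau g\in G(M)\quad\text{for every admissible }\tau.
\end{equation}

In particular, the ultraproduct of the orbits $\Aut(\C/K(s_n))g_n$ is countable. Hence $[K(s_n,g_n):K(s_n)]$ is bounded.

\emph{Step 2: Hecke translates of $s$.} Write $s=[z,1]$. Let $\Theta$ be the set of fixed $t\in G_S(\Q_p)$ such that $[z,t]\in\Sh_\sK$ is conjugate to $s$ over $K$. We claim that $\Theta$ is bounded.

Let $\widetilde S\to\Sh_\sK$ be the $\sK_p$-torsor of infinite level at $p$, over $\overline K$, with its right action of $G_S(\Q_p)$. Put $\tilde s=[z,1]\in\widetilde S(F)$. The group $\Aut(\Omega/\overline K(s))$ acts on $\tilde s$ through the closure of $\Gamma$ in $\sK_p$, which is open by strong approximation. The field $M$ is abelian over a finitely generated extension of $\overline K(s)$, and $G_S$ is semisimple. Hence $\Aut(\Omega/M)$ still acts through an open subgroup $\mathsf U$.

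For $t\in\Theta$, choose $\tau$ such that $\tau s$ is the image of $\tilde st$. It is admissible, and $(\tau s,\tau g)$ is a generic point of $V$ over $\overline K$. So $(\tilde st,\tau g)$ is a generic point of a component of the preimage of $V$ in $\widetilde S\times G$. By \eqref{eq:M}, the points $(\tilde sut,\tau g)$ with $u\in\mathsf U$ are conjugate to it over $\overline K$. Thus $t^{-1}\mathsf Ut$ stabilizes that component. Now $\sK_p$ permutes the components transitively. So the stabilizer $\mathsf S$ of one fixed component contains a $\sK_p$-conjugate of $t^{-1}\mathsf Ut$ for every $t\in\Theta$.

Suppose that $\Theta$ is unbounded. As $G_S$ is closed in $\mathrm{SL}(\mathfrak g)$, the open subgroup $\mathsf S$ is unbounded. By a theorem of Tits \cite{Pra}, its projection to some isotropic $\Q_p$-simple factor $\mathbf H$ contains the simple group $\mathbf H(\Q_p)^+$. The intersection $\mathsf S\cap\mathbf H(\Q_p)^+$ is then open and normal in $\mathbf H(\Q_p)^+$, so $\mathsf S\supset\mathbf H(\Q_p)^+$.

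Write $S=S_1\times S'$, where $S_1$ belongs to the $\Q$-simple factor containing $\mathbf H$. By strong approximation away from the place of $\mathbf H$, the image of an $\mathbf H(\Q_p)^+$-orbit above $S$ is dense in a fibre of $S\to S'$. Hence $V=S_1\times V'$ with $V'\subset S'\times G$. Since $\delta(V')=\delta(V)>\dim\gen g$, the variety $V'$ is a smaller counterexample. This proves the claim.

\emph{Step 3: the local degree of $s$.} Let $k\supset K$ be a fixed finite Galois extension of $\Q_p$ that contains the splitting fields of all $\Q$-tori in $G_S$. These fields have bounded degree, so $k$ exists. By the reciprocity law and local class field theory, the conjugates of $s$ over $k$ are the points $[z,\mathsf r(u)]$ with $u\in k^\times$. Here $\mathsf r(u)\in G_S(\Q_p)$ is the norm from $k$ to $\Q_p$ of $\mu_z(u)$, and $\mu_z$ is the Hodge cocharacter. If $\mathsf r(u)$ converges for some sequence $u$, its limit lies in $\Theta$, because $\sK_p$ is open.

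In $\End(\mathfrak g_k)$ we have $\mathsf r(u)=\sum_\chi\chi(u)e_\chi$, with nonzero orthogonal idempotents $e_\chi$. The characters have the form $\prod_\iota\iota(u)^{a_\iota}$, where $\iota$ runs over $\mathrm{Gal}(k/\Q_p)$ and $a_\iota\in\{-1,0,1\}$. So they form a fixed finite set.

Suppose that the $e_\chi$ are not all bounded. Fix $y\in k$ such that the numbers $d\chi(y)$ are distinct. Then $\xi=\sum d\chi(y)e_\chi$ is unbounded, since the $e_\chi$ are fixed polynomials in $\xi$. Choose $j\to\infty$ so that $p^j\xi$ has a nonzero limit $\eta$. This limit is nilpotent. For each fixed $i$,
\[\mathsf r(\exp(p^{j-i}y))=\exp(p^{j-i}\xi)\longrightarrow\exp(p^{-i}\eta).\]
These limits form an unbounded subset of $\Theta$, contrary to Step 2.

So the $e_\chi$ converge to nonzero orthogonal idempotents. For each fixed $u$, the set $\Theta$ then contains an element with eigenvalues $\chi(u)$. Step 2 forces $|\chi|=1$ for all $\chi$. The $u$ for which all $\chi(u)$ are sufficiently close to $1$ therefore form a fixed subgroup of finite index in $k^\times$, and $\mathsf r$ maps it into $\sK_p$. Hence $s$ has bounded degree over $k$, and is rational over a fixed finite extension of $k$.

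Proposition \ref{prop:local} now gives $W\ni(s,g)$ with $\dim W>0$ and $\delta(W)\le\dim\gen g<\delta(V)$. This was excluded at the start.
\end{proof}

\subsection{Finiteness and uniformity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove finiteness, by induction on $\dim V$. In a distinguished subvariety, the points above special points are dense. If $V$ is not distinguished, its distinguished subvarieties are not dense in $V$, by Andr\'e--Oort. If $V$ is distinguished, every exemplary $W\ne V$ has $\delta(W)<\delta(V)$, and so lies in the closure of $\cB(V)$. By Proposition \ref{prop:nondense}, in both cases the exemplary $W\ne V$ lie in finitely many proper subvarieties of $V$. They are exemplary there, and the induction hypothesis applies.

For uniformity we minimize a predimension again; compare \cite{Zil,Sca}. Suppose that $V=(V_n)$ has bounded degree, and that the number of its exemplary components tends to infinity. Then there are uncountably many sequences $W$ of exemplary components, up to equality for almost all $n$. Let $K$ be a finitely generated field of definition for $S$ and $G$. We view $V$ as a variety over an algebraically closed field $F_0\subset\Omega$ of finite transcendence degree over $K$. We will show that every such $W$ is a variety defined over one countable field, which is a contradiction.

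Let $W$ be any sequence of distinguished subvarieties of a fixed power of $S\times G$. Let $\cl W$ be the smallest closed set over $F_0$ that contains the ultraproduct of the $W_n$. It is irreducible. Let $\lambda(W)$ be the dimension of the smallest fixed special subvariety containing $W$, and put
\[\partial(W)=\dim\cl W-\lambda(W)+\delta(W).\]
Let $V'$ be the smallest fixed complex subvariety containing $W$. Proposition \ref{prop:nondense} gives $\delta(W)\ge\delta(V')=\lambda(W)-\dim V'$. Hence $\partial(W)\ge-\td(F_0/K)$. Choose $W^0$ with $\partial(W^0)$ least. Since $F_0$ is countable, we can choose a sequence of points $w^0\in W^0$ that is generic on $\cl W^0$ over $F_0$.

Now let $W$ be a sequence of exemplary components of $V$. The fibre of $\cl(W^0\times W)$ over $w^0$ has a component $W'$ with $W\subset W'\subset V$. It is defined over the countable field $\overline{F_0(w^0)}$, and
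\[\dim W'=\dim\cl(W^0\times W)-\dim\cl W^0.\]
We regard $W'$ as a sequence of subvarieties of bounded degree. It remains to show that $W'=W$.

Consider the fibre over $w^0$ of the smallest fixed special subvariety containing $W^0\times W$. Its component containing $W'$ has the form $M\times(\gamma+B)$, and has dimension $\lambda(W^0\times W)-\lambda(W^0)$. Here $M$ is weakly special and contains $\pi_S(W)$, so it is special. Put $\bar\gamma=\gamma\bmod B$. From $\partial(W^0\times W)\ge\partial(W^0)$ we get
\begin{align*}
\delta(W')&\le\dim M+\dim B-\dim W'+\dim\gen{\bar\gamma}\\
&\le\delta(W^0\times W)-\delta(W^0)+\dim\gen{\bar\gamma}\ \le\ \delta(W).
\end{align*}
The last inequality holds because each component of a fibre of $\gen{W^0\times W}\to\gen{W^0}$ lies in a fibre of $\gen W\to\gen{\bar\gamma}$.

Finally put $W_S=\overline{\pi_S(W)}\times\{0\}$. It is special, so $\delta(W^0\times W_S)\le\delta(W^0)$. The inequality $\partial(W^0\times W_S)\ge\partial(W^0)$ then gives
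\[\dim\overline{\pi_S(W')}=\dim\cl(W^0\times W_S)-\dim\cl W^0\ge\lambda(W^0\times W_S)-\lambda(W^0)=\dim M.\]
So $W'$ dominates $M$ and is distinguished. As $W$ is exemplary, $W'=W$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor:fibres}]
Let $\mathcal T$ consist of the cosets $\gen{\pi_G(W')}$, for the exemplary components $W'$ of $V$. Let $s$ be special and let $W$ be optimal in $V_s$. Choose a maximal distinguished $W'\subset V$ that contains $\{s\}\times W$ and has $\delta(W')\le\delta(W)$. It is exemplary. Let $W''\supset W$ be a component of the fibre $W'_s$. Its dimension is at least $\dim W'-\dim\overline{\pi_S(W')}$, so
\[\delta(W'')\le\dim\gen{\pi_G(W')}-\dim W''\le\delta(W')\le\delta(W).\]
By optimality $W''=W$, and equality holds throughout. Thus $\gen W=\gen{\pi_G(W')}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ML}]
Apply Corollary \ref{cor:fibres} to $V^l\times Y\subset S^l\times A^{l+1}$, and put $\mathbf g=(g_1,\dots,g_l)$. By hypothesis $\dim\gen{(\mathbf g,y)}=\dim\gen{\mathbf g}$. We claim that $(\mathbf g,y)$ is optimal in its fibre. A subvariety of that fibre through this point has the form $\{\mathbf g\}\times W$ with $W\subset Y$. If its defect is at most $\dim\gen{\mathbf g}$, the fibres of $\gen{\{\mathbf g\}\times W}\to\gen{\mathbf g}$ have dimension at most $\dim W$. Then $W$ is a coset, hence a point.

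So $\gen{(\mathbf g,y)}$ belongs to a finite set of torsion cosets, and it is finite over its image in $A^l$. By Poincar\'e's reducibility theorem, each such coset satisfies an equation $Ny=\sum\alpha_ig_i$ with $N\ge1$. Take a common multiple of these integers $N$.
\end{proof}

\end{document}
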